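\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\Split}{\mathrm{Split}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\length}{\mathrm{length}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{On the completely decomposable cubics lying on the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote} Abstract: We give a short and elementary computation of the intersection of $\Split_3(\PP^n)$, the variety of products of three linear forms, with the Grassmannian $\GG(n-1,n+2)$. Arrondo and Bernardi described this intersection as the union of two families. Their statement needs a correction: for every $n\ge2$ there is a third family, given by three mutually harmonic pairs of points on the rational normal curve. We prove that these three families are the whole intersection. One contraction reduces the problem to $n=2$, where five Pl\"ucker relations solve it.
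\end{quote}

\section*{Introduction}

Let $S_m$ be the space of binary forms of degree $m$. The classical Wronskian isomorphism $\Sym^dS_n\simeq\Wedge^dS_{n+d-1}$ (see \cite{AC}, \cite{MW}) puts two varieties of dimension $nd$ in the same projective space. One is the variety $\Split_d(\PP^n)$ of products of $d$ linear forms, and the other is the Grassmannian $\GG(n-1,n+d-1)$. Which points do they share?

E. Arrondo and A. Bernardi raised this question in \cite{AB}. Their main result deals with $d=3$, and is stated in terms of the rational normal curve $\Sigma\subset\PP^{n+2}$. It asserts (\cite[Theorem 5.4]{AB}) that the intersection is $X_{n+1}\cup X_{n+2}$, where $X_{n+2}$ consists of the subspaces that are $(n-1)$-secant to $\Sigma$ and $X_{n+1}$ is built from triples of tangent lines. Their argument goes through parametrizations of the tangent and second osculating spaces to the Veronese variety, followed by a long analysis of cases.

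That equality cannot be proved as it stands, because it is false. The line $z_1=z_3=z_0-z_4=0$ of $\PP^4$ corresponds to the split cubic $x_1(x_0-x_2)(x_0+x_2)$ and lies in neither family (Remark \ref{missing}). What we prove is the corrected equality
$$\Split_3(\PP^n)\cap\GG(n-1,n+2)=X_{n+2}\cup X_{n+1}\cup Y_{n+1},$$
where $Y_{n+1}$ is a further family of dimension $n+1$. As in \cite{AB}, this is an equality of sets over any algebraically closed field of characteristic zero, with no genericity assumption. We know of no other proof or earlier correction. Our references to \cite{AB} are to its arXiv version, which we have not compared with the journal text.

The idea is to read the three factors of a split cubic as binary forms, and to contract the corresponding skew tensor with the evaluation at a root of one of them. The result must have rank at most two. This forces the three forms to have at least $n-2$ roots in common, and only a small computation with plane cubics is left. No osculating spaces are needed.

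Some ingredients are older. The setting, the families $X_{n+1}$ and $X_{n+2}$, and the device of removing a common factor come from \cite{AB}. The rank argument in Lemma \ref{polar} is a simple case of the relation between Bezoutians and common roots; compare \cite[Proposition 6.1]{AB}. The fact that the points of $X_{n+1}$ are split amounts to the $3\times3$ case of Borchardt's identity \cite{Bo} for the permanent of a Cauchy matrix. Finally, the line above is known in another role: it is the octahedral pencil of binary quartics, whose orbit closure is the quintic del Pezzo threefold (see \cite{MU}, \cite{OG}, \cite{Ro}). None of these results is assumed in our proofs.

Section \ref{prelim} sets up the isomorphism. In Section \ref{families} we write down the cubics belonging to the three families. Section \ref{polars} contains the reduction to $n=2$, and in Section \ref{main} we treat that case and deduce the result (Theorem \ref{teorema}).

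\section{Preliminaries}\label{prelim}

The field $K$ is algebraically closed of characteristic zero, and $S_m=K[t_0,t_1]_m$. We use the bases
$$x_i=t_0^{n-i}t_1^i\ \hbox{ of } S_n,\qquad z_j=t_0^{n+2-j}t_1^j\ \hbox{ of } S_{n+2},$$
and abbreviate $z_i\wedge z_j$ and $z_i\wedge z_j\wedge z_k$ to $z_{ij}$ and $z_{ijk}$. Thus $\Sym^3S_n$ is the space of cubics in $x_0,\dots,x_n$. For $f,g,h\in S_n$ we write $f\circ g\circ h$ for their product in $\Sym^3S_n$, and $fgh$ for their product as binary forms. Expressions in the letters $x_i$ are always multiplied in the first sense. The points of $\Split_3(\PP^n)$ are the classes $[f\circ g\circ h]$ with $f,g,h\neq0$.

The $z_j$ are coordinates on $\PP^{n+2}=\PP(S_{n+2}^*)$, and the evaluations at the points of $\PP^1$ form the rational normal curve $\Sigma$. If $Z\subset\Sigma$ is the subscheme defined by $0\ne p\in S_s$, with $s\le n+2$, the equations of its span $\langle Z\rangle$ are the elements of $pS_{n+2-s}$. A subspace $\Lambda\in\GG(n-1,n+2)$ has a three-dimensional space of equations $E\subset S_{n+2}$, and its Pl\"ucker point is $\Wedge^3E$. So the Grassmannian is the set of classes of nonzero \emph{decomposable} tensors $e_1\wedge e_2\wedge e_3$.

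Define a linear map $\Phi:\Sym^3S_n\to\Wedge^3S_{n+2}$ by
\begin{equation}\label{Phi}
\Phi(f_1\circ f_2\circ f_3)=\sum_{\sigma\in\mathfrak S_3}
t_0^2f_{\sigma(1)}\wedge t_0t_1f_{\sigma(2)}\wedge t_1^2f_{\sigma(3)}.
\end{equation}
It sends $f\circ f\circ f$ to $6\,t_0^2f\wedge t_0t_1f\wedge t_1^2f$, which represents the $n$-secant space to $\Sigma$ defined by $f$. Since cubes span $\Sym^3S_n$, this is the identification used in \cite[Remark 2.3]{AB}. We include the proof of its standard properties.

\begin{lemma}\label{basic} For any $n\ge0$:
\begin{enumerate}
\item[(i)] $\Phi$ is an isomorphism.
\item[(ii)] Using another basis of $S_1$ in \eqref{Phi} multiplies $\Phi$ by a nonzero constant.
\item[(iii)] Let $p$ be a nonzero binary form. Then $\Phi(pf\circ pg\circ ph)$ is the image of $\Phi(f\circ g\circ h)$ under $e_1\wedge e_2\wedge e_3\mapsto pe_1\wedge pe_2\wedge pe_3$, and one is decomposable if and only if the other is.
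\end{enumerate}
\end{lemma}

\begin{proof} (i) For $i\le j\le k$, the tensor $\Phi(x_ix_jx_k)$ is the sum of $z_{i',j'+1,k'+2}$ over the six orderings $(i',j',k')$ of $(i,j,k)$. The sum of the squares of the indices is a constant plus $2j'+4k'$, so it is largest exactly when $i'\le j'\le k'$. As the $z_{i,j+1,k+2}$ form a basis of $\Wedge^3S_{n+2}$, the matrix of $\Phi$ is triangular with nonzero diagonal.

(ii) On every cube, $\Phi$ is multiplied by the determinant of the induced change of basis of $S_2$.

(iii) The first claim is read off \eqref{Phi}. The second holds because multiplication by $p$ has a linear left inverse.
\end{proof}

From now on $n\ge2$, and we identify $\PP(\Sym^3S_n)$ with the Pl\"ucker space through $\Phi$. (For $n=1$ both varieties are the whole $\PP^3$.)

\begin{ex}\label{plane} Let $n=2$. Formula \eqref{Phi} gives
$$\begin{array}{lll}
\Phi(x_0^2x_1)=2z_{013},&\Phi(x_0x_1^2)=2z_{023},&\Phi(x_1^3)=6z_{123},\\[2pt]
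\Phi(x_1x_2^2)=2z_{134},&\Phi(x_1^2x_2)=2z_{124},&\Phi(x_0x_1x_2)=z_{024}-2z_{123}.
\end{array}$$
Hence, for a quadric $Q=\alpha x_0^2+\alpha'x_2^2+\beta x_0x_1+\beta'x_1x_2+\gamma x_0x_2+\delta x_1^2$,
\begin{equation}\label{omega}
\Phi(x_1Q)=2\alpha z_{013}+2\alpha'z_{134}+2\beta z_{023}+2\beta'z_{124}+\gamma z_{024}+(6\delta-2\gamma)z_{123}.
\end{equation}
In particular, the following two split cubics lie on $\GG(1,4)$:
\begin{align}
\Phi\big(x_1(x_0+x_1)(x_1+x_2)\big)&=(z_0+2z_1)\wedge z_2\wedge(2z_3+z_4),\label{triangle}\\
\Phi\big(x_1(x_0-x_2)(x_0+x_2)\big)&=2\,(z_0-z_4)\wedge z_1\wedge z_3.\label{octahedron}
\end{align}
\end{ex}

\section{Three families in the Grassmannian}\label{families}

Given subschemes $Z,D_1,D_2,D_3\subset\Sigma$ of lengths $n-2,2,2,2$, put
$$\Lambda(Z;D_1,D_2,D_3)=\langle Z+D_1+D_2\rangle\cap\langle Z+D_1+D_3\rangle\cap\langle Z+D_2+D_3\rangle.$$
If $p,q_1,q_2,q_3$ are the forms defining these subschemes, the three hyperplanes have equations $pq_1q_2$, $pq_1q_3$, $pq_2q_3$.

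\begin{defi} We call $D_1,D_2,D_3$ \emph{mutually harmonic} if they are defined by $t_0t_1$, $t_0^2-t_1^2$, $t_0^2+t_1^2$ for some basis $t_0,t_1$ of $S_1$. With $Z$ ranging over all subschemes of $\Sigma$ of length $n-2$, we set
\begin{align*}
X_{n+2}&=\{\Lambda\in\GG(n-1,n+2)\mid\length(\Lambda\cap\Sigma)\ge n-1\},\\
X_{n+1}&=\{\Lambda(Z;2y_1,2y_2,2y_3)\mid y_1,y_2,y_3\in\Sigma\hbox{ distinct}\},\\
Y_{n+1}&=\{\Lambda(Z;D_1,D_2,D_3)\mid D_1,D_2,D_3\hbox{ mutually harmonic}\}.
\end{align*}
\end{defi}

The first two sets are those of \cite{AB}. If two of the $y_i$ coincide, so do two of the hyperplanes, and no point of the Grassmannian is obtained.

\begin{propos}\label{dictionary} The three sets are contained in $\Split_3(\PP^n)\cap\GG(n-1,n+2)$. Precisely, they consist of the classes $[pf\circ pg\circ ph]$ of the following kinds, where $t_0,t_1$ runs over all bases of $S_1$:
\begin{enumerate}
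\item[(i)] for $X_{n+2}$: $p\in S_{n-1}$ and $f,g,h\in S_1$;
\item[(ii)] for $X_{n+1}$: $p\in S_{n-2}$ and $(f,g,h)=(t_0t_1,\ t_0(t_0+t_1),\ t_1(t_0+t_1))$;
\item[(iii)] for $Y_{n+1}$: $p\in S_{n-2}$ and $(f,g,h)=(t_0t_1,\ t_0^2-t_1^2,\ t_0^2+t_1^2)$.
\end{enumerate}
\end{propos}

\begin{proof} (i) A subspace $\Lambda$ contains the subscheme defined by $p\in S_{n-1}$ if and only if its equations lie in $pS_3$, that is, its Pl\"ucker point lies in $\Wedge^3(pS_3)$. By Lemma \ref{basic}, this space is $\Phi(\Sym^3(pS_1))$. Every element of $\Wedge^3(pS_3)$ is decomposable because $\dim S_3=4$, and every element of $\Sym^3(pS_1)$ splits because $\dim S_1=2$.

For the other two items, Lemma \ref{basic} lets us assume $n=2$ and choose the basis.

(ii) Any three distinct points are the zeros of $t_0,t_1,t_0+t_1$ for some basis. The forms $q_iq_j$ are then $z_2$, $z_0+2z_1+z_2$ and $z_2+2z_3+z_4$, whose wedge product is proportional to \eqref{triangle}.

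(iii) The forms $q_iq_j$ are $z_1-z_3$, $z_1+z_3$ and $z_0-z_4$, whose wedge product is proportional to \eqref{octahedron}.
\end{proof}

\begin{rem}\label{missing} The factors of a split cubic are unique up to order and scalars. In cases (i) and (ii) any two of them share at least $n-1$ roots, counted with multiplicity, while in case (iii) any two share exactly $n-2$. So no point of $Y_{n+1}$ lies in $X_{n+1}\cup X_{n+2}$, and \cite[Theorem 5.4]{AB} fails for every $n\ge2$.

The omission can be located. The proof of \cite[Lemma 5.2]{AB} relies on item 5 of \cite[Example 2.11]{AB}, according to which
$$x_1\big(\lambda x_0^2-(\lambda+1)x_1^2+x_2^2\big),\qquad\lambda\ne0,1,$$
does not split. For $\lambda=-1$ it does, and up to sign it is the cubic in \eqref{octahedron}.
\end{rem}

\section{Contractions and common roots}\label{polars}

We need only one property of the Grassmannian. If $\eta$ is the contraction of a decomposable tensor $e_1\wedge e_2\wedge e_3$ with a linear functional, then
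\begin{equation}\label{plucker}\eta\wedge\eta=0,\end{equation}
since $\eta\wedge\eta$ belongs to $\Wedge^4\langle e_1,e_2,e_3\rangle=0$. In order to evaluate forms at a point of $\PP^1$, we fix a vector of $K^2$ representing it.

\begin{lemma}\label{polar} Let $[f\circ g\circ h]\in\GG(n-1,n+2)$, let $a$ be a root of $f$, and put
$$k=g(a)\,h+h(a)\,g.$$
Then $f$ divides $\ell k$ for some nonzero $\ell\in S_1$.
\end{lemma}

\begin{proof} By Lemma \ref{basic}(ii) we may take $a=(1,0)$. Evaluation at $a$ kills the multiples of $t_1$, so in each term of \eqref{Phi} it acts only on the first factor. As $f(a)=0$, the contraction of $\Phi(f\circ g\circ h)$ is
$$\eta=t_0t_1f\wedge t_1^2k+t_0t_1k\wedge t_1^2f.$$
By \eqref{plucker} the four forms appearing here are linearly dependent. Dividing by $t_1$, we get $\ell'f=\ell k$ with $\ell,\ell'\in S_1$ not both zero. Since $f\ne0$, we have $\ell\neq0$.
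\end{proof}

\begin{propos}\label{reduction} Let $n\ge2$ and $[f\circ g\circ h]\in\GG(n-1,n+2)$, with $\gcd(f,g,h)=1$. Then $n=2$, and one of $f,g,h$ has two distinct roots.
\end{propos}

\begin{proof} Suppose first that some point $a$ is a root of only one of the forms, say $f$. In Lemma \ref{polar} we then have $k(a)=2g(a)h(a)\ne0$. Hence $\ell$ vanishes at $a$ and $f/\ell$ divides $k$. So $a$ is a simple root of $f$, and every other root $b$ of $f$ satisfies
$$g(a)h(b)+h(a)g(b)=0.$$
Since $g(b)$ and $h(b)$ are not both zero, neither of them is. Thus the same argument applies to every root of $f$. It shows that $f$ has $n$ distinct roots, and that $g/h$ takes opposite nonzero values at any two of them. Three nonzero numbers cannot be pairwise opposite, so $n=2$.

Otherwise, each of the three forms shares a root with another one. Then one of them, say $f$, shares a root $a$ with $g$ and a root $b$ with $h$. Here $h(a)\ne0$ and $g(b)\ne0$, so $a\ne b$. Lemma \ref{polar}, applied at $a$ and at $b$, shows that $f$ divides $\ell g$ and $\ell'h$ for some nonzero $\ell,\ell'\in S_1$. Therefore $f$ divides $\ell\ell'\gcd(f,g,h)=\ell\ell'$, and again $n=2$.
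\end{proof}

\section{The Split variety and the Grassmannian}\label{main}

\begin{propos}\label{conics} Let $n=2$ and $[f\circ g\circ h]\in\GG(1,4)$, where $\gcd(f,g,h)=1$ and $f$ has two distinct roots. Then, for some basis of $S_1$, the cubic $f\circ g\circ h$ is proportional to
$$x_1(x_0+x_1)(x_1+x_2)\qquad\hbox{or}\qquad x_1(x_0-x_2)(x_0+x_2).$$
\end{propos}

\begin{proof} Choose the basis so that $f=t_0t_1=x_1$, and write $Q=g\circ h$ as in Example \ref{plane}. The quadric $Q$ has rank at most two. It involves both $x_0$ and $x_2$, since otherwise $t_1$ or $t_0$ would divide all of $f,g,h$.

Put $\mu=6\delta-2\gamma$. We contract \eqref{omega} with the functionals dual to $z_0,\dots,z_4$ and apply \eqref{plucker}:
$$\begin{array}{c|l|l}
&\hbox{contraction}&\hbox{relation}\\ \hline
z_0&2\alpha z_{13}+2\beta z_{23}+\gamma z_{24}&\alpha\gamma=0\\
z_1&-2\alpha z_{03}+2\alpha'z_{34}+2\beta'z_{24}+\mu z_{23}&\alpha\beta'=0\\
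z_2&-2\beta z_{03}-2\beta'z_{14}-\gamma z_{04}-\mu z_{13}&4\beta\beta'=\gamma\mu\\
z_3&2\alpha z_{01}-2\alpha'z_{14}+2\beta z_{02}+\mu z_{12}&\alpha'\beta=0\\
z_4&2\alpha'z_{13}+2\beta'z_{12}+\gamma z_{02}&\alpha'\gamma=0
\end{array}$$

Assume that $\alpha$ or $\alpha'$ is nonzero; exchanging $t_0$ and $t_1$ if necessary, let $\alpha\ne0$. Then $\gamma=\beta'=0$. As $Q$ involves $x_2$, we get $\alpha'\ne0$, and hence $\beta=0$. Now $Q=\alpha x_0^2+\delta x_1^2+\alpha'x_2^2$, and its rank forces $\delta=0$. Rescaling $t_1$ makes $Q$ proportional to $x_0^2-x_2^2$.

Assume now $\alpha=\alpha'=0$. If $\gamma=0$, then $\beta\beta'=0$ and $Q$ misses $x_0$ or $x_2$. So we can scale $Q$ to have $\gamma=1$, and then
$$Q=(x_0+\beta'x_1)(\beta x_1+x_2)+(\delta-\beta\beta')x_1^2.$$
The rank forces $\delta=\beta\beta'$. The middle relation becomes $4\delta=6\delta-2$, so $\beta\beta'=1$. In the basis $t_0,\beta't_1$, the quadric $Q$ is proportional to $(x_0+x_1)(x_1+x_2)$.
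\end{proof}

\begin{theorem}\label{teorema} For every $n\ge2$,
$$\Split_3(\PP^n)\cap\GG(n-1,n+2)=X_{n+2}\cup X_{n+1}\cup Y_{n+1}.$$
\end{theorem}

\begin{proof} One inclusion is Proposition \ref{dictionary}. For the other, write a point of the intersection as $[pf\circ pg\circ ph]$, where $f,g,h\in S_m$ and $\gcd(f,g,h)=1$. If $m\le1$, the three factors have a common divisor of degree $n-1$, and the point is in $X_{n+2}$ by Proposition \ref{dictionary}(i).

Let $m\ge2$. By Lemma \ref{basic}(iii), $[f\circ g\circ h]\in\GG(m-1,m+2)$. By Proposition \ref{reduction}, $m=2$ and, after reordering, $f$ has two distinct roots. Proposition \ref{conics} then puts the point in case (ii) or (iii) of Proposition \ref{dictionary}.
\end{proof}

\begin{corol} The intersection has exactly three irreducible components: $X_{n+2}$, of dimension $n+2$, and the closures of $X_{n+1}$ and $Y_{n+1}$, of dimension $n+1$. The union $X_{n+1}\cup X_{n+2}$ found in \cite{AB} is the part of the intersection where two of the three factors share at least $n-1$ roots.
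\end{corol}

\begin{proof} The last claim follows from Theorem \ref{teorema} and Remark \ref{missing}. For the first we use Proposition \ref{dictionary}, noting that a split cubic determines the greatest common divisor of its factors.

The set $X_{n+2}$ is the image of $\PP(S_{n-1})\times\PP(\Sym^3S_1)$ under a generically injective morphism, so it is closed and irreducible of dimension $n+2$. Each of $X_{n+1}$ and $Y_{n+1}$ is the image of $\PP(S_{n-2})\times PGL_2$. The fibres are finite, because only finitely many projectivities preserve the set of three, respectively six, roots of $fgh$. These two sets are therefore irreducible and constructible of dimension $n+1$. Being disjoint, they have different closures. Neither meets $X_{n+2}$, since for their points the common divisor has degree only $n-2$.
\end{proof}

\end{document}
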